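\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Fall of an Elastoplastic Bar in a Central Gravitational Field:\\ Plastic Front, Destruction and Fragmentation Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find in closed form the deformation of an elastic--perfectly plastic bar falling radially onto a Newtonian point mass, and prove error estimates against the exact nonlinear equations up to destruction. In parabolic fall the plastic zone grows at the constant speed $3\sqrt{\sigma_0/2\rho_0}$, where $\sigma_0$ is the yield stress and $\rho_0$ the density. This replaces the square-root law proposed earlier. In the rigid-plastic limit we also follow the ends of the bar through all later breaks, and show that they shed fragments in an exact geometric progression.
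\end{abstract}

\section{Introduction}

A solid body falling towards a compact mass is first strained elastically, then flows, and finally breaks. The elastic stage has been studied in detail, also in general relativity, for rods \cite{nat,mach} and for hyperelastic spheres \cite{jadoo}. Failure is usually decided by a static strength criterion \cite{hols,brown,steck}, which does not describe the subsequent flow. On the mathematical side, dynamic perfect plasticity is well posed in spaces where the plastic strain is a measure \cite{bm}, and the rigid-plastic limit has been justified for quasi-static motion in the sense of weak convergence \cite{bf}. These results do not control the largest strain, which is what decides destruction.

The closest work, and the only one known to us that follows a falling bar through the plastic stage, is that of Kokarev \cite{kok}. He computes the quasi-static elastic stress and takes the plastic zone to be the set where this stress exceeds the yield value. He finds the moment of destruction in parabolic fall by treating the middle of the bar as dust, and he estimates the later history by repeated halving. The errors of these approximations are not bounded there.

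We keep his model and obtain three results.
\begin{enumerate}
\item We give a closed-form solution for the whole bar and for any orbital energy. Its plastic zone differs from that of \cite{kok} at leading order.
\item We prove that the exact motion, with sound waves, unloading and the full inverse-square force, stays close to this solution. With $\epsilon_0$ the elastic limit, the error is $O(\epsilon_0)$ in position and velocity, and $O(\sqrt{\epsilon_0})$ in stress, maximal strain, and the time and place of destruction. This confirms the destruction time of \cite{kok} and disproves its law for the plastic front.
\item For parabolic fall in the rigid-plastic limit we determine all successive breaks of the two end pieces, for any ductility. Halving is recovered only in the brittle limit.
\end{enumerate}

Three tools are borrowed. Lemma \ref{contr} adapts Haraux's $L^p$ estimate for damped strings \cite{har} (see also \cite{chit}). The viscoplastic regularization in Lemma \ref{local} is classical \cite{dl}. The rigid unloading front issuing from a break is Mott's \cite{mott,grady}.

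In section \ref{task} we state the equations, and in section \ref{cond} we derive the estimates that control sound waves. Section \ref{appsol} gives the closed-form solution and section \ref{pict} proves its accuracy. Section \ref{casc} treats the fragments. Section \ref{formula} collects the design formulae and evaluates them for several metals.

\section{Statement of the problem}\label{task}

A thin homogeneous bar of length $L=2\ell$, density $\rho_0$ and Young's modulus $E$ falls lengthwise towards a mass $M$. Its nominal stress (force per initial cross-section) obeys Hooke's law up to $\sigma_0=E\epsilon_0$ and then stays constant. The diagram of \cite{kok} covers tensile loading only. We complete it in the standard way, with elastic unloading and with yield in compression at $-\sigma_0$; the latter will never be reached.

Put $c_0=\sqrt{E/\rho_0}$ and $r_{\rm s}=2GM/c_0^2$, and let $\tau$ be time multiplied by $c_0$. If the nominal stress is $\sigma_0s$, the position $x(\tau,\xi)$ of the material point $\xi\in[-\ell,\ell]$ satisfies
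\[
x_{\tau\tau}=\epsilon_0s_\xi-\frac{r_{\rm s}}{2x^2}.
\]
Initially the bar is unstrained, is centred at $r_0$, and has uniform velocity $-v_0\le0$. Let $x_0(\tau)$ be the free particle with the initial data of the centre. We introduce
\[
x^*=\Big(\frac{r_{\rm s}L^2}{8\epsilon_0}\Big)^{1/3},\qquad \delta=\sqrt{\epsilon_0},\qquad \mu=\frac{\ell}{x^*},
\]
\[
t=\frac{\delta\tau}{\ell},\qquad z=\frac{\xi}{\ell},\qquad X=\frac{x_0}{x^*},\qquad y=\frac{x-x_0}{\ell}.
\]
The speed $W=-X_t$ of the reference particle obeys
\begin{equation}\label{orbit}
W_t=X^{-2},\qquad W^2=2/X+H,
\end{equation}
where the constant $H$ measures the orbital energy. The exact equations of the bar become
\begin{equation}\label{exact}
\begin{aligned}
&y_t=v,\qquad v_t=s_z+F(t,y),\qquad v_z-\delta^2s_t\in N(s),\\
&s(t,\pm1)=0,\qquad y(0,z)=z,\qquad v(0,z)=s(0,z)=0,
\end{aligned}
\end{equation}
with
\[
F(t,y)=\frac{X^{-2}-(X+\mu y)^{-2}}{\mu}=\int_0^y\frac{2\,dy'}{(X+\mu y')^3}.
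\]
The quantity $v_z-\delta^2s_t$ is the plastic strain rate. The flow rule requires $|s|\le1$, with $N(s)=\{0\}$ for $|s|<1$, $N(1)=[0,\infty)$ and $N(-1)=(-\infty,0]$.

A solution is a triple of Lipschitz functions satisfying (\ref{exact}) almost everywhere (a.e.). The stretch is $\lambda=y_z$. The bar is destroyed when $\operatorname{ess\,sup}_z\lambda$ first reaches $\Lambda_1=1+\epsilon_1$, where $\epsilon_1$ is the ultimate strain. A break point is a point such that the essential supremum over each of its neighbourhoods is then $\Lambda_1$.

\section{Conditions of slow fall and control of sound waves}\label{cond}

In our units the plastic stage lasts for a time of order one, while sound crosses the bar in time $2\delta$. We fix $\epsilon_1>0$ and an arbitrary $H_{\max}\ge0$, take $\delta$ small, and assume
\begin{equation}\label{hyp}
\mu\le\delta^2,\qquad X(0)\ge1/\delta,\qquad H\le H_{\max}.
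\end{equation}
The examples of \cite{kok} ($L=1$\,m, $M=M_\odot$, $r_0=1$\,a.u.) satisfy these conditions with a wide margin: there $\mu\lesssim10^{-5}$, $\delta^2>3\cdot10^{-4}$, $X(0)>10^5$ and $H\sim10^{-6}$.

Waves cross the bar about $1/\delta$ times during the flow, so we need estimates that do not deteriorate under reflections. We first prescribe the force $f(t,z)$ on $[0,T]\times[-1,1]$:
\begin{equation}\label{aux}
v_t=s_z+f,\qquad p:=v_z-\delta^2s_t\in N(s),\qquad s(t,\pm1)=0.
\end{equation}
Below, $\|\cdot\|$ is the essential supremum norm in $z$.

\begin{lemma}\label{contr}
Let $\Delta$ denote the difference between two Lipschitz solutions of (\ref{aux}) with bounded forces, and let ${\cal E}=\|\,|\Delta v|+\delta|\Delta s|\,\|$. Then for $t_1<t_2$
\[
{\cal E}(t_2)\le{\cal E}(t_1)+\int_{t_1}^{t_2}\|\Delta f\|\,dt .
\]
The same holds for periodic solutions, and with any nondecreasing function in place of $N$.
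\end{lemma}

\begin{proof}
The functions $P_\pm=\Delta v\pm\delta\Delta s$ satisfy
$(\partial_t\mp\delta^{-1}\partial_z)P_\pm=\Delta f\mp\delta^{-1}\Delta p$ and coincide at the ends. Hence for even $n$
\[
\frac1n\frac{d}{dt}\int(P_+^n+P_-^n)=\int(P_+^{n-1}+P_-^{n-1})\Delta f-\frac1\delta\int(P_+^{n-1}-P_-^{n-1})\Delta p .
\]
The last integrand is nonnegative, because $P_+^{n-1}-P_-^{n-1}$ has the sign of $\Delta s$ and $\Delta s\,\Delta p\ge0$. Apply H\"older's inequality, integrate in time and let $n\to\infty$, noting that $\max|P_\pm|=|\Delta v|+\delta|\Delta s|$.
\end{proof}

The next lemma excludes concentration of plastic strain. Its second part says that, up to $O(\delta)$, an element stretches no faster than dust released at any moment when that element was elastic.

\begin{lemma}\label{local}
Let $f$ be Lipschitz and $B=\|f(0)\|+\int_0^T\|f_t\|\,dt$. Then (\ref{aux}) with zero initial data has a unique Lipschitz solution, and
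\begin{equation}\label{lip}
|v_t|+\delta|s_t|\le B,\qquad |v_z|+\delta|s_z|\le\int_0^t\|f_z\|\,dt'.
\end{equation}
Moreover, for $t_1\le t_2$ and a.e.\ $z$ such that $|s(t_1,z)|<1$,
\begin{equation}\label{dust}
|v_z(t_2,z)|\le2\delta B+\int_{t_1}^{t_2}|f_z(t,z)|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Replace $N$ by $g(s)=\nu^{-1}(|s|-1)_+\operatorname{sgn}s$ with $\nu>0$. Extend $v,f$ evenly and $s$ oddly across the ends. This gives a periodic semilinear hyperbolic system with a Lipschitz nonlinearity, which has a Lipschitz solution by iteration along characteristics.

Lemma \ref{contr}, applied to this solution and its translates in $t$ and $z$, gives (\ref{lip}). For the time translate, the initial difference is bounded by comparison with the zero solution. In particular $g(s)=v_z-\delta^2s_t$ is bounded independently of $\nu$. As $\nu\to0$, a subsequence converges uniformly, with weak-$*$ convergence of derivatives. In the limit $|s|\le1$, $p\ge0$ where $s>-1$, and $p\le0$ where $s<1$. So the limit solves (\ref{aux}), and it is unique by Lemma \ref{contr}.

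To prove (\ref{dust}) we return to $\nu>0$. The bounded functions $\alpha_\pm=v_z\pm\delta s_z$ satisfy
\begin{equation}\label{alpha}
(\partial_t\mp\delta^{-1}\partial_z)\alpha_\pm=f_z\mp\frac{{\bf 1}_{|s|>1}}{2\nu\delta^2}(\alpha_+-\alpha_-).
\end{equation}
They are Lipschitz along almost every corresponding characteristic, so the chain rule applies. Multiplying by $\alpha_\pm$, adding and integrating, we find at fixed $\delta$
\begin{equation}\label{diss}
\iint_{|s|>1}s_z^2\,dz\,dt=O(\nu).
\end{equation}
Let $\Gamma(\alpha)=(|\alpha|-2\delta B)_+$. Since $\Gamma$ is convex and $|\Gamma'|\le1$, (\ref{alpha}) gives
\begin{equation}\label{entropy}
\partial_t[\Gamma(\alpha_+)+\Gamma(\alpha_-)]-\delta^{-1}\partial_z[\Gamma(\alpha_+)-\Gamma(\alpha_-)]\le2|f_z|.
\end{equation}
Where $|s|\le1$ we have $v_z=\delta^2s_t$, and therefore $|\alpha_\pm|\le\delta(\delta|s_t|+|v_t|+|f|)\le2\delta B$. It follows that
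\[
|\Gamma(\alpha_+)-\Gamma(\alpha_-)|\le2\delta|s_z|\,{\bf 1}_{|s|>1},
\]
which tends to zero in $L^2$ by (\ref{diss}).

Take a smooth $\varphi(z)\ge0$ compactly supported in the set where the limit stress satisfies $|s(t_1,z)|<1$. Integrate (\ref{entropy}) against $\varphi$ from $t_1$ to $t_2$. For small $\nu$ the initial term vanishes, by uniform convergence of $s$. The flux term tends to zero. Using $2\Gamma(v_z)\le\Gamma(\alpha_+)+\Gamma(\alpha_-)$ and weak lower semicontinuity, we get
\[
\int\varphi\,\Gamma(v_z(t_2))\,dz\le\int_{t_1}^{t_2}\!\!\int\varphi|f_z|\,dz\,dt .
\]
As $\varphi$ is arbitrary, this is (\ref{dust}).
\end{proof}

\section{Approximate solution}\label{appsol}

Put $\theta=X^{3/2}$ and $k=2/X^3=2/\theta^2$. For $\delta=\mu=0$ the equations (\ref{exact}) describe a rigid-plastic bar in a tidal field:
\begin{equation}\label{limit}
y_{tt}=s_z+ky,\qquad \lambda_t\in N(s),\qquad s=0\ \text{at free ends}.
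\end{equation}
We consider solutions with $\lambda_t$ bounded and $\|s_z\|$ integrable in time. They are determined by their initial data, since monotonicity of $N$ gives $\frac{d}{dt}\int(\Delta y_t)^2\le2k\int\Delta y\,\Delta y_t$ and Gronwall's inequality applies. The mean position obeys $\bar y_{tt}=k\bar y$, and the rest of the momentum equation is equivalent to
\begin{equation}\label{shape}
\lambda_{tt}=s_{zz}+k\lambda .
\end{equation}

Let $t^*$ be the moment when $X=1$. Define
\begin{equation}\label{s0}
b=(1-\theta)_+,\qquad
s^0=\begin{cases}(1-z^2)/\theta^2,&t\le t^*,\\[2pt] 1-(|z|-b)_+^2/\theta^2,&t\ge t^*.\end{cases}
\end{equation}
The front $b$ reaches the point $z$ at the moment $t_z$ when $X=X_z:=(1-|z|)^{2/3}$. Let $\lambda^0=1$ for $t\le t_z$. For $t\ge t_z$ let $\lambda^0$ solve $\lambda^0_{tt}=k\lambda^0$ with $\lambda^0=1$ and $\lambda^0_t=0$ at $t_z$. Since $W$ is one solution of this equation, reduction of order gives
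\begin{equation}\label{lam0}
\lambda^0=W(X)\left[\frac1{W(X_z)}-\frac1{X_z^2}\int_X^{X_z}\frac{dX'}{W(X')^3}\right],\qquad X\le X_z .
\end{equation}
Finally, put $y^0=\int_0^z\lambda^0dz'$ and $v^0=y^0_t$.

These functions solve (\ref{limit}). Indeed, $s^0$ is $C^1$ in $z$, vanishes at the ends and lies in $[0,1]$. For $t<t_z$ we have $s^0_{zz}=-k$ and $\lambda^0=1$. For $t>t_z$ we have $s^0=1$ and $\lambda^0_t=\int_{t_z}^tk\lambda^0dt'>0$. So (\ref{shape}) and the flow rule hold in both zones.

The stress used in \cite{kok} amounts to $\min\{1,(1-z^2)/\theta^2\}$, with front $\sqrt{1-\theta^2}$. It has a corner at the front. By (\ref{shape}), each element would then enter the plastic zone with a negative strain rate, which the flow rule forbids.

The central stretch $\lambda^0(t,0)$ increases after $t^*$. It is unbounded, because $\lambda^0_{tt}\ge k$ and $k$ grows as the inverse square of the time left before collision. Hence the equation $\lambda^0(t^{**},0)=\Lambda_1$ defines a unique moment $t^{**}$. We write $X^{**}=X(t^{**})$ and $x^{**}=x^*X^{**}$.

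For parabolic fall ($H=0$) we have $\theta_t=-3/\sqrt2$, and (\ref{lam0}) reduces to
\begin{equation}\label{parab}
\lambda^0=\Lambda\Big(\frac{\theta}{1-|z|}\Big),\qquad
\Lambda(u)=\begin{cases}(4u^{-1/3}+u^{4/3})/5,&u\le1,\\ 1,&u\ge1.\end{cases}
\end{equation}
Then $X^{**}=\eta^2$, where $\eta\in(0,1)$ is the root of
\begin{equation}\label{eta}
4/\eta+\eta^4=5\Lambda_1 .
\end{equation}
Up to a factor $1+\epsilon_0$, this is the destruction equation of \cite{kok}.

\section{Elastic and plastic deformations up to destruction}\label{pict}

Define $T$ by $X(T)=X^{**}/2$. We solve (\ref{exact}) on $[0,T]$ as if the bar could not break, and then read off the moment of destruction. Below, $C$ and $c$ are positive constants that depend only on $\epsilon_1$ and $H_{\max}$. In particular, they do not depend on $r_0$.

\begin{theorem}\label{main}
There is $\delta_0=\delta_0(\epsilon_1,H_{\max})>0$ such that, under (\ref{hyp}) and for $\delta\le\delta_0$, problem (\ref{exact}) has a unique solution on $[0,T]$. It has the following properties.
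\begin{enumerate}
\item[(a)] Everywhere $|y-y^0|+|v-v^0|\le C\delta^2$ and $|s-s^0|\le C\delta$.
\item[(b)] At each moment $\lambda\le\lambda^0+C\delta$ a.e., and the mean of $|\lambda-\lambda^0|$ over any interval of length $\delta$ is at most $C\delta$.
\item[(c)] At each moment the plastic set $\{z:s=1\}$ lies in $|z|\le b+C\sqrt\delta$, and it covers $[-b,b]$ up to a set of measure $C\sqrt\delta$.
\item[(d)] The bar is destroyed at a moment within $C\delta$ of $t^{**}$, and every break point satisfies $|z|\le C\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{orbit}) and (\ref{hyp}), $-2\delta\le H\le H_{\max}$. So $H$ ranges over a compact set, and $X^{**}$ stays away from $0$ and $1$. Thus $W\le C$ on $[0,T]$. For $X\le2$ we also have $W\ge c$, so this part of the fall has bounded duration, and $c\le b_t\le C$ after $t^*$. For the long approach we use
\begin{equation}\label{integr}
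\int_0^tX^{-2}dt'\le W(t)\le C .
\end{equation}

{\it Existence.} Let $Y=1+\max|y^0|$. For $|y|\le Y$ and small $\delta$,
\begin{equation}\label{force}
|F-ky|+|F_y-k|\le C\delta^2X^{-4},\qquad |F_t|\le CX^{-4}.
\end{equation}
For the moment, truncate the argument $y$ of $F$ to $[-Y,Y]$. Start from $y^{(0)}=z$, solve (\ref{aux}) with $f=F(t,y^{(n)})$, and set $y^{(n+1)}=z+\int_0^tv\,dt'$. Lemmas \ref{contr} and \ref{local} give a uniform bound on $v$, together with
\[
\|y^{(n+1)}-y^{(n)}\|\le C\int_0^t\!\!\int_0^{t'}\|y^{(n)}-y^{(n-1)}\|,\qquad
\|y^{(n+1)}_z\|\le1+C\int_0^t\!\!\int_0^{t'}\|y_z^{(n)}\| .
\]
The iterates therefore converge uniformly to a Lipschitz fixed point. This solves the truncated problem, uniquely by Lemma \ref{contr}. Estimate (a) will show that $|y|<Y$, so the truncation is inactive. By continuity, any solution of (\ref{exact}) then coincides with this one.

{\it Proof of (a).} We add the elastic strain to the approximate solution:
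\[
\tilde y=y^0+\delta^2\int_0^z[s^0(t,z')-s^0(0,z')]\,dz',\qquad \tilde v=\tilde y_t .
\]
Then $\tilde v_z-\delta^2s^0_t=\lambda^0_t\in N(s^0)$ holds exactly. On each side of $t^*$, the pair $(\tilde v,s^0)$ is a Lipschitz solution of (\ref{aux}) with force
\[
\tilde f=ky^0+\delta^2\int_0^zs^0_{tt}\,dz'.
\]
At $t^*$ the velocity $\tilde v$ jumps by at most $C\delta^2$. From (\ref{orbit}) and (\ref{s0}) we have $0\le s^0\le X^{-3}$, and $|s^0_t|+|s^0_{tt}|\le CX^{-4}$ a.e.

Put ${\cal E}=\|\,|v-\tilde v|+\delta|s-s^0|\,\|$ and $D=\int_0^t{\cal E}\,dt'$, so that $\|y-\tilde y\|\le D$. By (\ref{force}), $\|f-\tilde f\|\le kD+C\delta^2X^{-4}$. Lemma \ref{contr} yields
\begin{equation}\label{volt}
{\cal E}(t)\le m([0,t])+\int_0^tkD\,dt'.
\end{equation}
Here the measure $m$ has density $C\delta^2X^{-4}$, an atom $C\delta^2$ at $t^*$, and an atom ${\cal E}(0)\le\delta X(0)^{-3}+C\delta^2X(0)^{-4}$ at $0$. By (\ref{hyp}) and (\ref{integr}),
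\[
{\cal M}(t):=\int_{[0,t]}X^2\,dm\le C\delta^2 .
\]
The function $\bar{\cal E}=X^{-2}{\cal M}$ satisfies the inequality opposite to (\ref{volt}). Indeed, its integral $\bar D$ is at most $W{\cal M}$, and $kW=(X^{-2})_t$. Integration by parts then gives
\[
\int_0^tk\bar D\,dt'\le\int_0^t(X^{-2})_t\,{\cal M}\,dt'=\bar{\cal E}(t)-m([0,t]).
\]
By Gronwall's inequality, ${\cal E}\le\bar{\cal E}\le C\delta^2X^{-2}$ and $D\le C\delta^2$. This proves (a).

It follows from (a), (\ref{integr}) and (\ref{force}) that $f=F(t,y)$ has $B\le C$ in Lemma \ref{local}. It also follows that $s>-1$ everywhere.

{\it Premature flow is brief.} The gradient of a Lipschitz function vanishes a.e.\ on a level set. Hence for a.e.\ $z$ we have $s_z=0$ at almost all times when $s(t,z)=1$. Fix such a $z>0$; negative $z$ are treated in the same way. Suppose that $s(\cdot,z)=1$ on $[t',t'']$ with $t''\le\min(t_z,T)$.

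By (a), $X(t')^{-3}\ge1-C\delta$, so $t'\ge t^*-C\delta$. On the part of $[t',t'']$ after $t^*$ we have $z\ge b(t'')$, and therefore
\[
(v-v^0)_t=-s^0_z+F-ky^0\ge k(z-b)-C\delta^2\ge c(t''-t)-C\delta^2 .
\]
Integrating and using $|v-v^0|\le C\delta^2$, we obtain $t''-t'\le C\delta$. So, with a larger $C$, every time interval of length $C\delta$ before $\min(t_z,T)$ contains a rational $t_1$ with $|s(t_1,z)|<1$.

{\it Proof of (b).} While $X\ge2$, (a) gives $|s|<1$, so $\lambda=1+\delta^2s$. Apply (\ref{dust}) from the moment when $X=2$. Since $v_z=\lambda_t$ and $f_z=F_y\lambda$, Gronwall's inequality gives $|\lambda|\le C$. Hence $|f_z|\le k|\lambda|+C\delta^2$.

For a.e.\ $(t_2,z)$, estimate (\ref{dust}) holds for all admissible rational $t_1$ at once. Choosing $t_1$ as in the preceding step, we find a.e.
\[
|\lambda_t|\le C\delta\quad(t\le t_z),\qquad
|\lambda_t|\le C\delta+\int_{t_z}^tk|\lambda|\,dt'\quad(t\ge t_z).
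\]
Compare this with $\lambda^0_t=\int_{t_z}^tk\lambda^0dt'$ on the bounded time interval where $X\le2$. Gronwall's inequality gives
\begin{equation}\label{upper}
|\lambda|\le\lambda^0+C\delta,\qquad v_z\le v^0_z+C\delta .
\end{equation}
Since $y,v,y^0,v^0$ are continuous, these bounds hold for every $t$ and a.e.\ $z$. By (a), the integral of $\lambda-\lambda^0$ over any interval is $O(\delta^2)$. Together with (\ref{upper}), this proves (b).

{\it Proof of (c).} If $s=1$, then $1-s^0\le C\delta$, and (\ref{s0}) gives $|z|\le b+C\sqrt\delta$. Next, (\ref{upper}) and (a) imply $\int|v_z-v^0_z|\,dz\le C\delta$. On the set $A=\{|z|\le b,\ s<1\}$ we have $|v_z|\le C\delta$ by (\ref{dust}), while $v^0_z\ge2(t-t_z)\ge c(b-|z|)$. Hence $c|A|^2\le\int_Av^0_z\,dz\le C\delta$.

{\it Proof of (d).} The derivative $\omega=\partial\lambda^0/\partial t_z$ solves $\omega_{tt}=k\omega$, with $\omega=0$ and $\omega_t=-k$ at $t_z$. So $-C\le\omega\le-2(t-t_z)$ for $t\ge t_z$. Also $dt_z/d|z|=1/b_t$ lies between $c$ and $C$. Thus $\lambda^0$ is Lipschitz and nonincreasing in $|z|$, and for $t$ near $t^{**}$
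\begin{equation}\label{peak}
\lambda^0(t,z)\le\lambda^0(t,0)-c|z| .
\end{equation}
Part (b), with the interval $[0,\delta]$, now gives $\operatorname{ess\,sup}_z\lambda=\lambda^0(t,0)+O(\delta)$. The function $\lambda^0(t,0)$ is nondecreasing, with derivative at least $c$ near $t^{**}$. So destruction occurs at $t^{**}+O(\delta)$. At that moment (\ref{upper}) and (\ref{peak}) give $\lambda\le\Lambda_1+C\delta-c|z|$, which locates the break.
\end{proof}

\section{Successive destructions of the fragments}\label{casc}

In this section we work in the limit model (\ref{limit}) with $H=0$. Each break creates two free ends, and the pieces move independently. A piece breaks again when its stretch, or a one-sided limit of it, reaches $\Lambda_1$ at an interior point. The first break is at $z=0$, when $\theta=u_1:=\eta^3$.

\begin{theorem}\label{cascade}
For every $\epsilon_1>0$ there is a number $q\in(1/2,1)$, depending only on $\epsilon_1$, such that the pieces containing the original ends break exactly at
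\begin{equation}\label{geom}
|\xi|=\ell(1-q^n),\qquad x_0=q^{2n/3}x^{**},\qquad n=0,1,2,\dots
\end{equation}
Put $w_*=(1-q)/q$ and $\kappa=\frac53\eta^7/(1-\eta^5)$. Then
\begin{equation}\label{low}
\frac{w_*}{\kappa}+\frac{\Lambda_1w_*^2}{\eta^6}\ge1 .
\end{equation}
If $\eta\le2/3$, which holds for $\epsilon_1\ge0.24$, then also
\begin{equation}\label{up}
w_*<\bar w:=\kappa\,(1+6\kappa/5).
\end{equation}
In particular, $q\to1/2$ as $\epsilon_1\to0$, and $1-q\sim\frac53\eta^7$ as $\epsilon_1\to\infty$.
\end{theorem}

\begin{proof}
Consider the half $0<z<1$. We show that its next break occurs at a point $z=1-q$ when $\theta=u_1q$, and that $\lambda=\lambda^0$ on $z>1-q$ until then. This suffices for (\ref{geom}). Indeed, (\ref{shape}) now reads $\frac92\lambda_{\theta\theta}=s_{zz}+2\lambda/\theta^2$. This equation, the flow rule and (\ref{parab}) are invariant under $(\theta,1-z)\mapsto q\,(\theta,1-z)$. The new end piece is therefore a scaled copy of the half-bar just after the first break, and we conclude by uniqueness and induction.

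{\it The unloading front.} We look for a rigid zone $0<z<a(t)$, beyond which $\lambda=\lambda^0$ and $s=s^0$. Let $\Theta(z)$ be the value of $\theta$ at which the front passes $z$. Define
\[
u(z)=\frac{\Theta(z)}{1-z},\qquad R(z)^2=2\int_0^zz'\Lambda(u(z'))\,dz',\qquad j=\frac{R^2}{\Theta^2}.
\]
Behind the front the stretch is frozen at $\Lambda(u(z))$, so $s_{zz}=-k\Lambda(u)$ there. With $s(0)=0$ and $s(a)=1$, multiplication by $z$ and integration give
\begin{equation}\label{slope}
a\,s_z(a-0)=1-R(a)^2/\theta^2 .
\end{equation}
As $s$ is concave, $0\le s\le1$ in the rigid zone whenever $R(a)\le\theta$.

The delta functions in (\ref{shape}) at the front cancel precisely when $a_t\lambda^0_t=s_z(a-0)$. Since $\theta_t^2=9/2$, this becomes the system
\begin{equation}\label{ode}
\frac{d\Theta}{dz}=\frac{9z\Lambda'(u)}{2(1-z)(1-j)},\quad \frac{dR^2}{dz}=2z\Lambda(u),\quad \Theta(0)=u_1,\quad R(0)=0 .
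\end{equation}
It is regular at $z=0$, where $du/dz=u_1>0$. We continue its solution while $u_1<u<1$ and $j<1$. On this range $\Theta$ is strictly decreasing, so it defines the front, and we have a solution of (\ref{limit}) with $\lambda<\Lambda_1$ at interior points. Initially $a$ is of order $(t-t^{**})^{1/2}$, so $\|s_z\|$ is integrable in time.

With $\gamma=\sqrt{\Lambda_1}$ we have
\begin{equation}\label{Rb}
z<R\le\gamma z,\qquad R\le\Theta\le1-z,\qquad dR/dz\ge1/\gamma .
\end{equation}
So the range ends at some $z<1/2$. There the monotone functions $\Theta$ and $R$ have limits, and one of three cases occurs.
\begin{enumerate}
\item[A.] $u=u_1$. The stretch at the front has reached $\Lambda_1$. Call this point $a_*$.
\item[B.] $j=1$ and $u>u_1$. The front stops. Call this point $a_*$.
\item[C.] $u=1$ and $j<1$. The front has crossed the plastic zone, and the whole half is rigid. Continue the definitions with $\Theta=1-z$ and $u=1$ up to the point $a_*$ where $j=1$. The bounds (\ref{Rb}) persist.
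\end{enumerate}
In each case put $q=1-a_*$, so that $1/2<q<1$. In case A the required break has been found.

{\it Bounds on $q$.} Put $w=z/(1-z)$ and $\psi=u_1/\Theta$, so that $u/u_1=(1+w)/\psi$. The function $\chi(u)=u^{-10/3}-u^{-5/3}$ is decreasing and convex on $(0,1]$. The first equation of (\ref{ode}) takes the form
\begin{equation}\label{psi}
\frac{d\psi}{dw}=\frac{2w}{\kappa}\,\frac{\chi(u)}{\chi(u_1)(1-j)},\qquad\psi(0)=1 .
\end{equation}
By (\ref{Rb}) and $u\ge u_1$, we have $j\le\Lambda_1w^2/\eta^6$.

If $\Lambda_1w_*^2/\eta^6\ge1$, then (\ref{low}) holds. Otherwise we are in case A, and (\ref{psi}) gives
\[
1+w_*=\psi(w_*)\le1+\frac{w_*^2}{\kappa(1-\Lambda_1w_*^2/\eta^6)},
\]
which is again (\ref{low}).

Now let $\eta\le2/3$. Then $\kappa<0.113$, $\bar w^2<\frac43\kappa^2$, and
\[
-\frac{u_1\chi'(u_1)}{\chi(u_1)}=\frac{5(2-\eta^5)}{3(1-\eta^5)}<3.6 .
\]
As long as $u/u_1\le1+\bar w/4$, convexity gives $\chi(u)/\chi(u_1)\ge1-0.9\bar w>\kappa/\bar w$. By (\ref{psi}), $\psi>1+w^2/\bar w$ for $w>0$, and hence
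\[
\frac{u}{u_1}<\frac{1+w}{1+w^2/\bar w}\le1+\frac{\bar w}{4}.
\]
By continuity this holds on the whole range of (\ref{ode}), including its endpoint. In particular $u<1$, and $u\ge u_1$ forces $w<\bar w$. Since $\Lambda_1\le1/\eta$, we also get $j<\frac43\kappa^2/\eta^7<1/3$. So only case A can occur, and (\ref{up}) holds.

{\it Cases B and C.} By the last step $\eta>2/3$, so $\gamma^2<5/4$. For $\theta\le\Theta(a_*)=R(a_*)$ the rigid zone shrinks, and the solution is
\begin{equation}\label{reload}
\lambda=\Lambda(u(z))\,\Lambda\big(\theta/R(z)\big)\quad(z<a_*),\qquad \lambda=\lambda^0\quad(z>a_*).
\end{equation}
To check this, define $a$ by $R(a)=\theta$. Take the concave stress constructed above on $(0,a)$, and $s^0$ on $(a,1)$. By (\ref{slope}) the two parts join with zero slope, so (\ref{shape}) and the flow rule hold. In case C there is a preceding interval, ending at $\theta=q$, during which the half is rigid. Its stress is then $q^2/\theta^2$ times the stress at $\theta=q$, and so is admissible.

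At $\theta=u_1q$, the right-hand limit of $\lambda$ at $a_*$ reaches $\Lambda_1$. Since $\lambda$ is nondecreasing in time, it remains to show that at this moment $\lambda<\Lambda_1$ for $0<z<a_*$. Put $\rho=R(z)/q$ and $u_*=u(a_*)$, so that $\rho<u_*\le1$. If $\rho\le u_1$, then $\lambda=\Lambda(u)<\Lambda_1$. Otherwise let
\[
\zeta=-\ln\rho,\quad \zeta_u=-\ln u,\quad \zeta_1=-\ln u_1,\quad \Phi(\zeta)=\ln\frac{4e^{\zeta/3}+e^{-4\zeta/3}}5 .
\]
Here $0<\zeta<\zeta_1<2$, $\Phi(0)=\Phi'(0)=0$ and $0<\Phi''\le25/36$. By (\ref{reload}) we must prove
\begin{equation}\label{goal}
\Phi(\zeta_u)<\Phi(\zeta_1)-\Phi(\zeta_1-\zeta).
\end{equation}
From (\ref{Rb}), $a_*-z\le\gamma q(u_*-\rho)$. Also $\Theta(z)\ge u_*q$. Therefore
\[
\frac1u=\frac{1-z}{\Theta(z)}\le\gamma+\frac{1-\gamma\rho}{u_*}.
\]
If $\gamma\rho\le1$, replacing $u_*$ by $\rho$ gives $1/u\le1/\rho$. Then $\zeta_u\le\zeta$, and (\ref{goal}) follows from strict convexity and $\Phi(0)=0$.

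If $\gamma\rho>1$, replacing $u_*$ by $1$ gives $\zeta_u\le\gamma(1-\rho)\le\gamma\zeta$. Hence $\Phi(\zeta_u)\le\gamma^2\zeta^2/2<\zeta^2$. On the other hand $\Phi(\zeta_1)=2\ln\gamma>2\zeta$, and convexity gives
\[
\Phi(\zeta_1)-\Phi(\zeta_1-\zeta)\ge\zeta\,\Phi(\zeta_1)/\zeta_1>\zeta^2 .
\]
This proves (\ref{goal}), and with it (\ref{geom}).

Finally, as $\epsilon_1\to0$ we have $\eta\to1$ and $\kappa\to\infty$, so (\ref{low}) and $w_*<1$ give $w_*\to1$. As $\epsilon_1\to\infty$ we have $\eta\to0$, and (\ref{low}) with (\ref{up}) gives $w_*/\kappa\to1$.
\end{proof}

\section{Design formulae and calculations}\label{formula}

For any orbital energy, (\ref{s0}) gives the material half-width of the plastic zone as
\begin{equation}\label{front}
\xi_{\rm b}=\frac L2\left[1-\Big(\frac{x_0}{x^*}\Big)^{3/2}\right],\qquad x_0\le x^*,
\end{equation}
in place of $\frac L2\sqrt{1-(x_0/x^*)^3}$ in \cite{kok}. The difference is large early in the flow. At $\theta=0.9$ the plastic zone occupies $10\%$ of the bar, whereas the earlier formula gives $44\%$.

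In parabolic fall $\theta$ is linear in time, so the front moves through the material at the constant speed
\[
V=\frac{3\delta c_0}{\sqrt2}=3\sqrt{\frac{\sigma_0}{2\rho_0}} .
\]
This speed does not depend on $M$, $L$ or $E$. At destruction, (\ref{front}) and the integral of (\ref{parab}) give the plastic fraction and the total length $L^{**}$:
\[
\frac{2\xi_{\rm b}}{L}=1-\eta^3,\qquad \frac{L^{**}}{L}=\eta^3+\frac35\Big(\frac1\eta-\eta^4\Big).
\]
By (\ref{geom}), the $n$-th fragment shed by either end piece has undeformed length $\ell(1-q)q^{n-1}$. The ratio $q$ is determined by (\ref{ode}). Table 1 evaluates these formulae for the pure metals considered in \cite{kok}.

\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Material&$\epsilon_1,\%$&$\eta$&$\sqrt{1-\eta^6}$&$1-\eta^3$&$L^{**}/L$&$(1-q)/q$\\ \hline
Au&40&0.581&0.981&0.804&1.16&0.037--0.042\\ \hline
Al, Pt, Ag&45&0.559&0.985&0.825&1.19&0.028--0.032\\ \hline
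Fe, Pb&50&0.539&0.988&0.843&1.22&0.022--0.024\\ \hline
Cu&60&0.504&0.992&0.872&1.28&0.0139--0.0145\\ \hline
Ti&70&0.473&0.994&0.894&1.34&0.0089--0.0092\\ \hline
\end{tabular}
\end{center}
{\small Table 1. Limiting values ($\epsilon_0\to0$) for parabolic fall, with $\epsilon_1$ taken from \cite{kok}. The fourth and fifth columns give the plastic fraction at destruction according to the formula of \cite{kok} and to (\ref{front}). The last column gives the bounds (\ref{low}) and (\ref{up}), rounded outwards.}

\medskip

In the limit model a ductile bar thus loses a few per cent, or less, of each end piece at every break. For aluminium, (\ref{up}) gives $\ln(1/q)<0.0313$. While the distance decreases from $x^{**}$ to $x^{**}/2$, each end piece breaks at least $33$ times, which leaves at least $68$ pieces. The halving estimate of \cite{kok} gives two pieces at that distance.

\section{Conclusion}

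Up to its first break, the falling bar is described by the explicit formulae (\ref{s0}) and (\ref{lam0}). Theorem \ref{main} bounds their error against the exact elastoplastic dynamics, uniformly in the starting distance allowed by (\ref{hyp}). The estimate of the maximal strain rests on the local bound (\ref{dust}), which holds for any Lipschitz body force. After the first break, the end pieces of a rigid-plastic bar in parabolic fall reproduce themselves on ever smaller scales, with a ratio fixed by the ultimate strain alone.

These results have limits. We have not computed the constants in Theorem \ref{main}, so Table 1 gives limiting values without numerical error bars for a particular metal. Theorem \ref{cascade} is exact for the limit model, but we have not proved convergence of the elastoplastic motion beyond the first break. It also does not follow further breaks inside the detached fragments, so it bounds the total number of pieces only from below. The model ignores hardening, defects and transverse motion, and it ceases to apply once the fragments are as short as the bar is thick. Error estimates for fall in the Schwarzschild field remain to be found.

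\end{document}
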